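\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\UHom}{\operatorname{\underline{Hom}}}
\newcommand{\kD}{\operatorname{D}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\USub}{\operatorname{\underline{\mathsf{Sub}}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
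\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bc}{\boldsymbol{c}}

\begin{document}
\title[Tilting objects for truncated preprojective algebras]{Existence and non-existence of tilting objects for truncated preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi(w)$ be the truncated preprojective algebra of a finite acyclic quiver $Q$ and an element $w$ of its Coxeter group. We prove that the graded stable category of $\Pi(w)$ has a tilting object for all $w$ if and only if, on every cycle of $Q$, the numbers of clockwise and anticlockwise arrows differ by at most one. For these quivers, the endomorphism algebra can be chosen of global dimension at most two. We also determine exactly when Kimura's silting object $M(\bw)$ is tilting.
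\end{abstract}
\maketitle

\section{Introduction}

Preprojective algebras are a basic source of $2$-Calabi-Yau triangulated categories. Let $Q$ be a finite acyclic quiver with preprojective algebra $\Pi$ and Coxeter group $W_Q$. To each $w\in W_Q$, Buan-Iyama-Reiten-Scott \cite{BIRS} attached a finite dimensional quotient $\Pi(w)$ of $\Pi$ whose stable category $\USub\Pi(w)$ is $2$-Calabi-Yau. Amiot-Reiten-Todorov \cite{ART} identified it with a cluster category in the sense of Amiot \cite{A}.

The orientation of $Q$ defines a grading on $\Pi(w)$, and one would like to identify the graded stable category $\USub^{\Z}\Pi(w)$ with a derived category. Kimura did this for $c$-sortable elements in \cite{K1}. In \cite{K} he showed that each reduced expression $\bw$ of $w$ gives a silting object $M(\bw)$, and found sufficient conditions for it to be tilting, for instance that $\bw$ is $c$-starting or $c$-ending. Later, Kimura-Minamoto-Yamaura \cite[Theorem 1.7]{KMY} proved that a tilting object exists for every $w$ if the underlying graph of $Q$ is a tree.

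Our first aim is to find all quivers with this property. We call $Q$ \emph{balanced} if, on every cycle of its underlying graph, the numbers of clockwise and anticlockwise arrows differ by at most one. Here a cycle has no repeated vertices, but it may have chords.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
For a finite acyclic quiver $Q$, the following are equivalent.
\begin{itemize}
\item[(a)] $Q$ is balanced.
\item[(b)] For every $w\in W_Q$, the category $\USub^{\Z}\Pi(w)$ has a tilting object.
\item[(c)] For every $w\in W_Q$, there is a triangle equivalence $\USub^{\Z}\Pi(w)\simeq\Db(\mod\Lambda)$ with $\Lambda$ a finite dimensional algebra of global dimension at most two.
\end{itemize}
\end{theorem}

Besides trees, the balanced quivers include all acyclic quivers without cycles of length greater than three, all quivers in which each vertex is a sink or a source, and $\widetilde{A}_{p,q}$ with $|p-q|\le1$. On the other hand, a tilting object does not always exist: there is none for the quiver with arrows $1\to2\to3\to4$ and $1\to4$ and the element $w=(s_4s_3s_2s_1)^2$.

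Our second result concerns a single element. We may assume that every $s_u$ occurs in $\bw$. An edge between $u$ and $v$ is \emph{linked} if $s_us_vs_us_v$ or $s_vs_us_vs_u$ is a subword of $\bw$. A \emph{Coxeter word} $\bc$ is a word containing each $s_u$ exactly once. Directing each edge from the earlier letter of $\bc$ to the later one gives an acyclic quiver $Q_{\bc}$. We call $\bw$ \emph{admissible} if it has a Coxeter subword $\bc$ such that $Q_{\bc}$ and $Q$ have equally many clockwise arrows on every cycle of linked edges.

\begin{theorem}[Theorems \ref{existence} and \ref{converse}]\label{intro2}
Let $\bw$ be a reduced expression of $w\in W_Q$.
\begin{itemize}
\item[(a)] If $\bw$ is admissible, then $\USub^{\Z}\Pi(w)$ has a tilting object whose endomorphism algebra has global dimension at most two.
\item[(b)] Assume that $\bw$ is non-collapsing (Definition \ref{linked}), for example a power of a Coxeter word, or a word in which each letter occurs at most twice. Then $\USub^{\Z}\Pi(w)$ has a tilting object if and only if $\bw$ is admissible.
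\end{itemize}
\end{theorem}

Proposition \ref{obstruction} gives a necessary condition which applies to every $\bw$. However, we do not classify all pairs $(Q,w)$: when $Q$ is not balanced, we leave undecided the elements which satisfy this necessary condition and have no admissible expression.

Our third result replaces the sufficient conditions of \cite[Theorems 4.6 and 4.9]{K} by an exact one. It uses maps $f_p$, defined in Section \ref{words}, which read a path $p$ backwards through the periodic word $\cdots\bw\bw\bw\cdots$.

\begin{theorem}[Theorem \ref{Mtilting}]\label{intro3}
Let $\bw=s_{u_1}\cdots s_{u_l}$ be a reduced expression, and let $\lambda_v$ be the last position of $s_v$ in $\bw$. Then $M(\bw)$ is tilting if and only if, for each $1\le j\le l$ and each path $p$ of $Q$ ending at $u_j$, we have $f_p(j)>0$ or $f_p(j)\equiv f_p(\lambda_{u_j})$ modulo $l$.
\end{theorem}

Finally, Proposition \ref{cluster} shows that all our tilting objects fit into a commutative diagram with a cluster category, as $M(\bw)$ does in the $c$-ending case \cite[Theorem 1.3]{K}.

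Several ideas come from earlier work. The strategy of changing the orientation until the silting object of \cite{LZ,KMY} becomes tilting is that of \cite{KMY}, where the change is made by reflections. The use of the Serre functor to exclude tilting objects is in the spirit of \cite{BIY}. The degree of a grading around a cycle appears as a derived invariant in \cite{AO}. The ingredients added here are a formula for negative extensions (Theorem \ref{formula}), a change of orientation which ignores unlinked edges (Proposition \ref{change}), and an estimate on linked cycles (Lemma \ref{short}).

In Section \ref{prelim} we collect known results and introduce the maps $f_p$. In Section \ref{silting} we compute negative extensions and prove Theorem \ref{intro3}. Theorems \ref{intro1} and \ref{intro2} are proved in Section \ref{tilting}. Section \ref{relation} deals with cluster categories.

We work over an algebraically closed field $K$ and put $\kD=\Hom_K(-,K)$. Modules are finitely generated left modules. The path $pq$ is $p$ followed by $q$, and $s(p)$, $t(p)$ are the source and target of $p$. Degree shifts are given by $X(n)_i=X_{n+i}$. A subword need not consist of consecutive letters. An object $T$ of a triangulated category $\cT$ with $\thick T=\cT$ is \emph{silting} if $\Hom_{\cT}(T,T[k])=0$ for $k>0$, and \emph{tilting} if this holds for $k\ne0$.

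\section{Preliminaries}\label{prelim}

\subsection{The graded stable category}

The double quiver $\overline{Q}$ has an additional arrow $\alpha^*:t(\alpha)\to s(\alpha)$ for each $\alpha\in Q_1$, and we put $\alpha^{**}=\alpha$. The algebra
\[
\Pi=K\overline{Q}\Big/\Big\langle\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)\Big\rangle
\]
is graded by $\deg\alpha=0$ and $\deg\alpha^*=1$. The group $W_Q$ is generated by involutions $s_u$ for $u\in Q_0$, where $s_us_v$ has order $2$, $3$ or $\infty$ according as $u\neq v$ are joined by no, one or several arrows.

Fix a reduced expression $\bw=s_{u_1}\cdots s_{u_l}$ of $w\neq1$. Let $I_u=\Pi(1-e_u)\Pi$ and $I_{a,b}=I_{u_a}\cdots I_{u_b}$, where $I_{a,b}=\Pi$ if $a>b$. Put
\[
A=\Pi(w)=\Pi/I_{1,l},\qquad M^i=(\Pi/I_{1,i})e_{u_i},\qquad M=M(\bw)=\bigoplus_{i=1}^lM^i.
\]
The graded algebra $A$ is independent of the choice of $\bw$. It does not change if $Q$ is replaced by the full subquiver on $\{u_1,\dots,u_l\}$, see \cite[Lemma 2.7]{K}. So \emph{whenever $\bw$ is fixed, we assume that every vertex occurs in it}.

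Let $\Sub A$ be the category of submodules of projective $A$-modules, and $\Sub^{\Z}A$ its graded version. We denote the stable category $\USub^{\Z}A$ by $\cT(Q,w)$, or simply by $\cT$.

\begin{proposition}\label{known}
The following hold.
\begin{itemize}
\item[(a)] {\rm\cite{BIRS}} The algebra $A$ is finite dimensional and Iwanaga-Gorenstein of dimension at most one, and $M$ is a cluster tilting object of $\USub A$.
\item[(b)] {\rm\cite[Lemma III.1.14]{BIRS}, \cite[Lemma 4.2]{K}} The set of elements of $\Pi/I_{1,j}$ annihilated by left multiplication with $I_{1,i}$ is $I_{i+1,j}/I_{1,j}$.
\item[(c)] {\rm\cite[Proposition 2.11]{K}} The category $\cT$ has the Serre functor $\Se=[2](-1)$.
\item[(d)] {\rm\cite[Theorem 3.16]{K}} The object $M$ is silting in $\cT$.
\item[(e)] {\rm\cite{Ke94}, \cite[Theorem 1.2]{KMY}} If $T\in\cT$ is tilting, then $\Lambda=\End_{\cT}(T)$ has finite global dimension, and there is a triangle equivalence $\cT\simeq\Db(\mod\Lambda)$ sending $T$ to $\Lambda$.
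\end{itemize}
\end{proposition}

\subsection{Paths and periodic words}\label{words}

Define $u_x$ for all $x\in\Z$ by $u_{x+l}=u_x$, and call $u_x$ the \emph{type} of $x$. For $u\in Q_0$ and $x\in\Z$, put
\[
\pi_u(x)=\max\{y\in\Z\mid y<x,\ u_y=u\}.
\]
Thus $\lambda_u=\pi_u(l+1)$ is the last position of $s_u$ in $\bw$. For a path $p=(v_r\to\cdots\to v_1\to v_0)$ of $\overline{Q}$ and an integer $x$ of type $v_0$, put
\[
f_p(x)=(\pi_{v_r}\circ\cdots\circ\pi_{v_1})(x),\qquad g_p(x)=f_p(x)+l\deg p.
\]
These integers have type $v_r$, and they equal $x$ if $p$ is trivial. We have $f_{pq}=f_p\circ f_q$ and $g_{pq}=g_p\circ g_q$. Both maps are weakly increasing and commute with $x\mapsto x+l$. In particular, for fixed $p$, any two values of $g_p(x)-x$ differ by at most $l$.

\begin{definition}\label{linked}
A path $p$ of $\overline{Q}$ is called
\begin{itemize}
\item[(1)] \emph{reduced} if it has no subpath $\beta\beta^*$ with $\beta\in\overline{Q}_1$;
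\item[(2)] \emph{linked} if, for each of its arrows $u\to v$, one of $s_us_vs_us_v$ and $s_vs_us_vs_u$ is a subword of $\bw$;
\item[(3)] \emph{essential} if $f_p$ takes at least two values modulo $l$.
\end{itemize}
We call $\bw$ \emph{non-collapsing} if all reduced linked paths of positive length are essential.
\end{definition}

The condition in (2) is invariant under cyclic rotation of $\bw$. Hence it can be tested on any $l$ consecutive integers.

\begin{example}\label{alternating}
Suppose that, for each linked arrow $\beta:u\to v$, the integers of types $u$ and $v$ alternate. Then each such $f_\beta$ is a bijection from the integers of type $v$ to those of type $u$, so $\bw$ is non-collapsing. This applies to powers of Coxeter words, and to words in which each letter occurs at most twice.
\end{example}

\begin{lemma}\label{short}
The following hold.
\begin{itemize}
\item[(a)] Every essential path is linked.
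\item[(b)] If $\gamma$ is a closed linked path of length at most $2\deg\gamma+1$, then $g_\gamma(x)\ge x$ for all $x$ of type $t(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each arrow $u\to v$ of an essential path is essential. So there are $x<y<x+l$ of type $v$ with $\pi_u(x)<\pi_u(y)<\pi_u(x+l)$. Then $x<\pi_u(y)<y<\pi_u(x+l)<x+l$, and the arrow is linked.

(b) Let $u\to v$ be a linked arrow and $y\in\Z$. The interval $[y-l,y-1]$ contains four integers whose types alternate between $u$ and $v$. Hence $[y-l+1,y-1]$ contains an integer of type $u$ followed by one of type $v$. This means that
\begin{equation}\label{twostep}
\pi_u(\pi_v(y))>y-l.
\end{equation}

Write $\gamma=(v_r\to\cdots\to v_0)$ with $v_r=v_0$, and put $n=\deg\gamma$. Since $\overline Q$ has no loops, we may assume $r\ge2$. Group the maps $\pi_{v_{r-1}},\dots,\pi_{v_1}$ into consecutive pairs, leaving $\pi_{v_1}$ alone if $r$ is even. There are at most $n$ groups, because $r-1\le2n$. Each pair lowers its argument by less than $l$ by \eqref{twostep}. Also $\pi_{v_1}(x)>x-l$, since $v_1\ne v_0$. Therefore
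\[
(\pi_{v_{r-1}}\circ\cdots\circ\pi_{v_1})(x)>x-nl.
\]
As $x-nl$ has type $v_r$, applying $\pi_{v_r}$ gives $f_\gamma(x)\ge x-nl$.
\end{proof}

\section{The silting object $M(\bw)$}\label{silting}

In this section we compute the part of $\UHom_A(M,\Omega^mM)$ which belongs to reduced paths. It contains the whole part of degree zero.

\subsection{A finer grading}

Let $F$ be the free group on $Q_1$ and $G=F\times\Z$. We grade $K\overline{Q}$ by $G$, putting $|\alpha|=(\alpha,0)$ and $|\alpha^*|=(\alpha^{-1},1)$ for $\alpha\in Q_1$. This induces $G$-gradings on $\Pi$, $I_{a,b}$, $A$ and $M^i$.

Deleting a subpath $\beta\beta^*$ from a path preserves the first component of its degree and lowers the second by one. Therefore \emph{a reduced path $q$ is the only path of degree $|q|$ with target $t(q)$}. The ideal of relations is spanned by combinations of non-reduced paths, so $q$ is a basis of $e_{s(q)}\Pi_{|q|}e_{t(q)}$. It follows that, for $G$-homogeneous ideals $J$ and $J'$ of $\Pi$,
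\begin{equation}\label{product}
q\in JJ'\iff q=q'q''\text{ for some paths }q'\in J,\ q''\in J'.
\end{equation}

\begin{lemma}\label{member}
Let $q$ be a reduced path ending at $v$, and let $0\le a,b\le l$. Then $q\in I_{a+1,b}$ if and only if $f_q(\pi_v(b+1))\le a$.
\end{lemma}

\begin{proof}
Both conditions hold if $b\le a$. Let $b>a$ and use induction on $b$. We apply \eqref{product} to $I_{a+1,b}=I_{a+1,b-1}I_{u_b}$, noting that $e_{u_b}$ is the only path outside $I_{u_b}$.

If $u_b\ne v$, then $q\in I_{a+1,b}$ if and only if $q\in I_{a+1,b-1}$, and we have $\pi_v(b+1)=\pi_v(b)$. Now let $u_b=v$, so that $\pi_v(b+1)=b$. If $q=e_v$, both conditions fail. If $q=q'\beta$ with $\beta$ an arrow, then $q\in I_{a+1,b}$ if and only if $q'\in I_{a+1,b-1}$, and we have $f_q(b)=f_{q'}(\pi_{s(\beta)}(b))$.
\end{proof}

For a $G$-graded $A$-module $X$, the space
\[
\Hom_A(M^i,X)=\{x\in e_{u_i}X\mid I_{1,i}x=0\}
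\]
is $G$-graded. So is $\UHom_A(M^i,X)$, which is the cokernel of $\Hom_A(M^i,P)\to\Hom_A(M^i,X)$ for any graded surjection $P\to X$ with $P$ projective. By Schanuel's lemma, the $G$-graded space $\UHom_A(M^i,\Omega^mM^j)$ can be computed from any $G$-graded projective resolution of $M^j$. The sum of its components with degree in $F\times\{n\}$ is $\Hom_{\cT}(M^i,M^j(n)[-m])$.

\subsection{Negative extensions}

Let $1\le j\le l$, and let $p$ be a path ending at $v=u_j$. We define a weakly increasing sequence $z_m=z_m(p,j)$, $m\geq0$, by
\[
z_0=f_p(\lambda_v-l),\qquad z_1=f_p(j),\qquad z_{m+2}=z_m+l.
\]
Note that $z_0\le0$.

\begin{theorem}\label{formula}
Let $1\le i,j\le l$ and $m\ge0$, and let $p$ be a reduced path from $u_i$ to $u_j$. Then $\UHom_A(M^i,\Omega^mM^j)_{|p|}$ is one dimensional if
\begin{equation}\label{window}
z_m\le0<z_{m+1}\le i<z_{m+2},
\end{equation}
and it is zero otherwise.
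\end{theorem}

The proof is modelled on the computation of syzygies over a Nakayama algebra \cite{G}.

\begin{proof}
Put $v=u_j$ and $p=(v_r\to\cdots\to v_0)$. For $0\le k\le r$, let $p_k$ be the terminal subpath of $p$ of length $k$, and put $z_m(k)=z_m(p_k,j)$. This is strictly decreasing in $k$. For a $G$-graded module $X$, put $X\langle k\rangle=e_{v_k}X_{|p_k|}$.

For a path $q$ ending at $v$, let $P(q)$ be the module $Ae_{s(q)}$ with its generator in degree $|q|$. The space $P(q)\langle k\rangle$ is spanned by the path $q'$ with $q'q=p_k$ if there is one, and is zero otherwise. Say that $X$ is \emph{based at $v$} if $e_uX_g\ne0$ implies $g=|q|$ for some path $q$ from $u$ to $v$. The modules $M^j$ and $P(q)$ are based at $v$, and this property passes to direct sums and graded submodules.

Starting with $Y_0=M^j$, we construct exact sequences
\[
0\to Y_{m+1}\to P_m\to Y_m\to0
\]
of $G$-graded modules based at $v$, with $P_m$ projective, which have the following properties.
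\begin{itemize}
\item[(i)] $Y_m\langle k\rangle$ is one dimensional if $z_m(k)\le0<z_{m+1}(k)$, and zero otherwise.
\item[(ii)] $P_m\langle k\rangle$ is one dimensional if $z_m(k)\le0<z_{m+2}(k)$, and zero otherwise.
\item[(iii)] For $X=Y_m$ and $X=P_m$, the map $X\langle k\rangle\to X\langle k+1\rangle$ given by the arrow of $p$ is bijective whenever both spaces are nonzero.
\end{itemize}
The module $Y_0$ satisfies (i) and (iii) by Lemma \ref{member}, since $Y_0\langle k\rangle$ is spanned by $p_k$.

Assume that $Y_m$ is constructed. If $z_m(k)>0$ for all $k$, put $P'=0$. Otherwise let $n$ be minimal with $z_m(n)\le0$, and put $P'=P(p_n)$. Then $z_m(n)$ is the largest non-positive integer of type $v_n$. Indeed, $n=0$ forces $m=0$, while for $n>0$ we have $z_m(n)=\pi_{v_n}(z_m(n-1))$ with $z_m(n-1)>0$. Hence $z_{m+2}(n)=\pi_{v_n}(l+1)$. For $k\ge n$, write $p_k=q_kp_n$. By Lemma \ref{member},
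\begin{equation}\label{qk}
q_k\in I_{a+1,l}\iff z_{m+2}(k)\le a\qquad(0\le a\le l).
\end{equation}
Taking $a=0$, we see that $P'$ satisfies (ii) and (iii).

Send the generator of $P'$ to an element spanning $Y_m\langle n\rangle$. By (i) and (iii), the maps $P'\langle k\rangle\to Y_m\langle k\rangle$ are all surjective. So we obtain a surjection $P_m=P'\oplus P''\to Y_m$, where $P''$ is a sum of modules $P(q)$ with $q\notin\{p_0,\dots,p_r\}$. We have $P''\langle k\rangle=0$ for all $k$. Thus $P_m$ satisfies (ii) and (iii), and the kernel $Y_{m+1}$ satisfies (i) and (iii). This completes the construction.

By Proposition \ref{known}(b) and \eqref{qk}, a nonzero element of $P_m\langle r\rangle$ is annihilated by $I_{1,i}$ if and only if $z_{m+2}\le i$. Likewise, a nonzero element of $Y_m\langle r\rangle$ is annihilated by $I_{1,i}$ if and only if $z_{m+1}\le i$. For $m>0$ this follows from $Y_m\subset P_{m-1}$, and for $m=0$ from Lemma \ref{member} applied to $I_{i+1,j}$.

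Hence $\Hom_A(M^i,Y_m)_{|p|}$ is nonzero exactly when $z_m\le0<z_{m+1}\le i$, and then it equals $Y_m\langle r\rangle$. In this case $P_m\langle r\rangle\to Y_m\langle r\rangle$ is bijective. So a nonzero morphism of degree $|p|$ lifts to $P_m$ if and only if $z_{m+2}\le i$.
\end{proof}

\begin{corollary}\label{degreezero}
The following hold.
\begin{itemize}
\item[(a)] For $m\ge0$, the space $\Hom_{\cT}(M^i,M^j[-m])$ has a basis with one element of degree $|p|$ for each path $p$ of $Q$ from $u_i$ to $u_j$ satisfying \eqref{window}. All these paths are linked.
\item[(b)] Let $p$ be a reduced path ending at $u_j$ with $z_0\not\equiv z_1$ modulo $l$, and let $m$ be maximal with $z_m\le0$. Then $\Hom_{\cT}(M,M(\deg p)[-m])\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) We can take $\Omega^mM^j$ based at $u_j$, so only degrees of paths from $u_i$ to $u_j$ occur. The paths with $\deg p=0$ are those of $Q$, and they are reduced. Thus Theorem \ref{formula} applies. The inequalities \eqref{window} give $z_m<z_{m+1}<z_m+l$. So $p$ is essential, and hence linked by Lemma \ref{short}(a).

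(b) The sequence $(z_m)$ is strictly increasing. Therefore $i=z_{m+1}$ lies in $[1,l]$, has type $s(p)$ and satisfies \eqref{window}.
\end{proof}

\begin{theorem}\label{Mtilting}
The object $M(\bw)$ is tilting in $\cT$ if and only if, for each $1\le j\le l$ and each path $p$ of $Q$ ending at $u_j$, we have $f_p(j)>0$ or $f_p(j)\equiv f_p(\lambda_{u_j})$ modulo $l$.
\end{theorem}

\begin{proof}
The condition fails for $(p,j)$ exactly when $z_1\le0$ and $z_0\not\equiv z_1$. In that case Corollary \ref{degreezero}(b) gives $\Hom_{\cT}(M,M[-m])\ne0$ with $m\ge1$. Conversely, suppose that the silting object $M$ is not tilting. By Corollary \ref{degreezero}(a), some path of $Q$ satisfies \eqref{window} with $m\ge1$. Then $z_1\le z_m\le0$ and $z_0\not\equiv z_1$.
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to2\to3$ and $1\to3$, and let $\bw=s_3s_2s_1s_2s_3s_2$. For $j=1$ and $p=(2\to3)$, we get $(z_0,z_1,z_2,z_3)=(-2,0,4,6)$. So \eqref{window} holds with $m=1$ and $i=4$. This recovers the nonzero morphism $M^4\to M^1[-1]$ found in \cite[Example 3.17]{K}.
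\end{example}

\section{Tilting objects in $\USub^{\Z}\Pi(w)$}\label{tilting}

We show that a lower bound for $g_p(x)-x$ on linked paths produces a tilting object, and that a tilting object forces a lower bound on reduced essential paths.

\subsection{Admissible expressions}

For a Coxeter word $\bc$, we identify the double quiver of $Q_{\bc}$ with $\overline{Q}$ and denote its degree function by $\deg_{\bc}$. Thus an arrow $\beta:u\to v$ has $\deg_{\bc}\beta=0$ if $s_u$ precedes $s_v$ in $\bc$, and $\deg_{\bc}\beta=1$ otherwise.

\begin{defprop}\label{admissible}
We call $\bw$ \emph{admissible} if it satisfies the following equivalent conditions.
\begin{itemize}
\item[(a)] There are a Coxeter subword $\bc$ of $\bw$ and a map $h:Q_0\to\Z$ such that
\begin{equation}\label{coboundary}
\deg_{\bc}\beta=\deg\beta+h(v)-h(u)\quad\text{for each linked arrow }\beta:u\to v.
\end{equation}
\item[(b)] The integers $g_p(x)-x$, for linked paths $p$ and $x$ of type $t(p)$, are bounded below.
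\end{itemize}
\end{defprop}

The function $\deg_{\bc}-\deg$ changes sign under $\beta\mapsto\beta^*$. So $h$ exists if and only if this function sums to zero around each cycle of linked edges, and (a) agrees with the definition in the introduction.

\begin{proof}
(a)$\Rightarrow$(b). Let $y_u\in[1,l]$ be the position in $\bw$ of the letter $s_u$ of $\bc$, and put $x_u=y_u+lh(u)$. For a linked arrow $\beta:u\to v$, the inequality $y_u<y_v+l\deg_{\bc}\beta$ gives $x_u-l\deg\beta<x_v$. Hence $g_\beta(x_v)\ge x_u$. It follows that $g_p(x_{t(p)})\ge x_{s(p)}$ for each linked path $p$, which proves (b).

(b)$\Rightarrow$(a). Let $x_u$ be the minimum of $g_p(x)$, over linked paths $p$ starting at $u$ (including $e_u$) and $x\in[1,l]$ of type $t(p)$. For a linked arrow $\beta:u\to v$, we have $x_u\le g_\beta(x_v)<x_v+l\deg\beta$. Together with the same inequality for $\beta^*$, this gives
\[
0<x_v-x_u+l\deg\beta<l.
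\]
Write $x_u=y_u+lh(u)$ with $y_u\in[1,l]$. The positions $y_u$ define a Coxeter subword $\bc$, and
\[
0<y_v-y_u+l\deg_{\bc}\beta<l.
\]
The two middle terms are congruent modulo $l$, hence equal. This is \eqref{coboundary}.
\end{proof}

\subsection{Construction of tilting objects}

The next result goes beyond reflections, since it imposes no condition on cycles containing an unlinked edge.

\begin{proposition}\label{change}
If $\bc$ and $h$ satisfy \eqref{coboundary}, then $\cT(Q,w)$ and $\cT(Q_{\bc},w)$ are triangle equivalent.
\end{proposition}

\begin{proof}
Changing the signs of some arrows identifies the preprojective algebra of $Q_{\bc}$ with $\Pi$, and preserves the ideals $I_u$. So $\cT(Q_{\bc},w)$ is the stable category of $A$ for the grading $\deg_{\bc}$. Put
\[
d(\beta)=\deg_{\bc}\beta+h(s(\beta))-h(t(\beta)).
\]
Adding $h(u)$ to all degrees in $e_uX$, for each $u$, identifies $\deg_{\bc}$-graded modules $X$ with $d$-graded modules. Hence we may regard $\cT(Q_{\bc},w)$ as the stable category $\cT'$ for the grading $d$.

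Grade $\Pi$ by $\Z^2$ using $(\deg,d-\deg)$. Since $d(\alpha)+d(\alpha^*)=1$, this is a coarsening of the $G$-grading, and the relations have degree $(1,0)$. Let $\widehat{\cT}$ be the stable category of $\Z^2$-graded modules in $\Sub A$. It is a Krull-Schmidt triangulated category with Serre functor $\widehat{\Se}=[2](-1,0)$. Indeed, the proofs of \cite[Propositions 2.10 and 2.11]{K} apply unchanged, since the bimodule resolution of $\Pi$ used there is $\Z^2$-graded, with last term generated in degree $(1,0)$.

The maps $(a,b)\mapsto a$ and $(a,b)\mapsto a+b$ induce triangle functors $U:\widehat{\cT}\to\cT$ and $U':\widehat{\cT}\to\cT'$, and we have
\begin{align}
\Hom_{\cT}(UX,UY)&=\bigoplus_{k\in\Z}\Hom_{\widehat{\cT}}(X,Y(0,k)),\label{U}\\
\Hom_{\cT'}(U'X,U'Y)&=\bigoplus_{k\in\Z}\Hom_{\widehat{\cT}}(X,Y(-k,k)).\label{Uprime}
\end{align}
We show that both functors restrict to equivalences on $\cB=\thick M\subset\widehat{\cT}$.

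The function $d-\deg$ vanishes on linked paths. By Corollary \ref{degreezero}(a) and Proposition \ref{known}(d), the spaces $\Hom_{\cT}(M,M[n])$, $n\in\Z$, are therefore concentrated in degree $(0,0)$. It follows that
\begin{equation}\label{orthogonal}
\Hom_{\widehat{\cT}}(\cB,\cB(0,k))=0\qquad(k\ne0).
\end{equation}
By \eqref{U}, the functor $U|_{\cB}$ is fully faithful. Its essential image is thick, because $\cB$ is idempotent complete, and it contains $M$. So $U|_{\cB}$ is an equivalence.

We claim that $\cB(1,0)=\cB$. Let $Y\in\cB$ and $Z=\widehat{\Se}^{\pm1}Y$. Choose $X\in\cB$ and an isomorphism $UZ\simeq UX$. Decomposing this isomorphism and its inverse by \eqref{U}, we write $\mathrm{id}_Z$ as a finite sum of composites $Z\to X(0,k)\to Z$. For $k\ne0$, Serre duality and \eqref{orthogonal} give
\[
\Hom_{\widehat{\cT}}(X(0,k),\widehat{\Se}Y)=0=\Hom_{\widehat{\cT}}(\widehat{\Se}^{-1}Y,X(0,k)).
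\]
Thus only $k=0$ contributes, and $Z$ is a direct summand of $X$. This proves the claim.

By the claim, \eqref{Uprime} and \eqref{orthogonal}, the functor $U'|_{\cB}$ is fully faithful. Its essential image is thick and closed under degree shifts. The objects $U'M^i$ are degree shifts of the summands of the silting object $M(\bw)$ of $\cT(Q_{\bc},w)$. Hence $U'|_{\cB}$ is an equivalence.
\end{proof}

The following is a variant of \cite[Theorem 1.6]{KMY}. We prove it by Serre duality, which also bounds the global dimension.

\begin{proposition}\label{hereditary}
If $A_0$ is hereditary, then $V=\bigoplus_{i\ge1}A(i)_{\ge0}$ is a tilting object of $\cT$, and $\Lambda=\End_{\cT}(V)$ has global dimension at most two.
\end{proposition}

\begin{proof}
The sum is finite. Since $A$ is Iwanaga-Gorenstein of dimension at most one and $A_0$ has finite global dimension, $V$ is silting by \cite[Theorem 3.0.3]{LZ} or \cite[Theorem 1.4]{KMY}.

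Let $X\in\Sub^{\Z}A$ be concentrated in degrees $\ge0$, and let $k>0$. We compute extension groups in $\mod^{\Z}A$. As $\Ext^k(X,A(i))=0$, the group $\Ext^k(X,A(i)_{\ge0})$ is a quotient of $\Ext^{k-1}(X,A(i)/A(i)_{\ge0})$. The latter is zero, because the minimal projective resolution of $X$ lies in degrees $\ge0$. Therefore
\begin{equation}\label{vanish}
\Hom_{\cT}(X,V[k])=0\qquad(k>0).
\end{equation}

The degree zero part of the minimal projective resolution of $V$ is the minimal projective resolution of the $A_0$-module $V_0$. So $\Omega^2V$ lies in degrees $\ge1$. For $k>0$, Serre duality and \eqref{vanish} give
\[
\Hom_{\cT}(V,V[-k])\simeq\kD\Hom_{\cT}((\Omega^2V)(1),V[k])=0.
\]
Thus $V$ is tilting. Under the equivalence of Proposition \ref{known}(e), the object $\Se V$ corresponds to $\kD\Lambda$. For $k>2$, we obtain from \eqref{vanish} that
\[
\Ext^k_\Lambda(\kD\Lambda,\Lambda)\simeq\Hom_{\cT}(V(-1),V[k-2])=0.
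\]
Since the global dimension of $\Lambda$ is finite, it is at most two.
\end{proof}

\begin{theorem}\label{existence}
If $w$ has an admissible reduced expression, then $\cT(Q,w)$ has a tilting object whose endomorphism algebra has global dimension at most two.
\end{theorem}

\begin{proof}
Take $\bc$ as in Definition-Proposition \ref{admissible}(a). By Proposition \ref{change}, we may replace $Q$ by $Q_{\bc}$. The vertices of any path of $Q_{\bc}$ form a subword of $\bc$, and hence of $\bw$. By Lemma \ref{member}, no such path lies in $I_{1,l}$. So $A_0=KQ_{\bc}$, and Proposition \ref{hereditary} applies.
\end{proof}

\subsection{An obstruction}

\begin{proposition}\label{obstruction}
If $\cT$ has a tilting object, then the integers $g_p(x)-x$, for reduced essential paths $p$ and $x$ of type $t(p)$, are bounded below.
\end{proposition}

\begin{proof}
Identify $\cT$ with $\Db(\mod\Lambda)$ by Proposition \ref{known}(e). Choose $a\geq0$ such that the cohomology of $M$ lies in degrees $[-a,a]$. The Serre functor is $\kD\Lambda\otimes^{\mathbf L}_\Lambda-$, so the cohomology of $\Se^nM$ lies in degrees $\le a$ for all $n\ge0$. Therefore
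\begin{equation}\label{slope}
\Hom_{\cT}(M,M(n)[-m])\simeq\Hom_{\cT}(\Se^nM,M[2n-m])=0\quad\text{if }m>2n+2a.
\end{equation}

Let $p$ be a reduced essential path ending at $v$, and put $n=\deg p$. Since $p$ is essential, there is $j\in[1,l]$ of type $v$ with $z_0\not\equiv z_1$ modulo $l$. By Corollary \ref{degreezero}(b) and \eqref{slope}, the largest $m$ with $z_m\le0$ is at most $2n+2a$. Hence
\[
0<z_{2n+2a+2}=f_p(\lambda_v)+(n+a)l=g_p(\lambda_v)+al.
\]
So $g_p(\lambda_v)-\lambda_v>-(a+1)l$, and $g_p(x)-x>-(a+2)l$ for all $x$ of type $v$.
\end{proof}

\begin{theorem}\label{converse}
Let $\bw$ be a non-collapsing reduced expression of $w$. Then $\cT(Q,w)$ has a tilting object if and only if $\bw$ is admissible.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{existence}. If there is a tilting object, then $g_p(x)-x$ is bounded below on reduced linked paths by Proposition \ref{obstruction}. By Lemma \ref{short}(b), deleting a subpath $\beta\beta^*$ from a linked path $p$ does not increase $g_p(x)$. So the same bound holds for all linked paths, and $\bw$ is admissible.
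\end{proof}

If $Q$ is connected and not Dynkin, then every power of a Coxeter word is a reduced expression \cite{S}. For these words the criterion is a system of inequalities.

\begin{corollary}\label{powers}
Let $Q$ be connected and not Dynkin, let $\bc$ be any Coxeter word, and let $\bw=\bc^k$ with $k\ge2$. Then $\cT(Q,w)$ has a tilting object if and only if $\deg_{\bc}\gamma\le k\deg\gamma$ for every closed path $\gamma$ of $\overline{Q}$.
\end{corollary}

\begin{proof}
All arrows are linked, and $\bw$ is non-collapsing by Example \ref{alternating}. Let $N=|Q_0|$, and let $y_u$ be the position of $s_u$ in $\bc$. An arrow $\beta:u\to v$ satisfies $f_\beta(x)=x+y_u-y_v-N\deg_{\bc}\beta$. Since $l=kN$, we get
\[
g_p(x)-x=y_{s(p)}-y_{t(p)}+N(k\deg p-\deg_{\bc}p).
\]
This is bounded below if and only if it is non-negative on closed paths. Now apply Theorem \ref{converse}.
\end{proof}

\subsection{Balanced quivers}

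We can now prove our main result.

\begin{theorem}\label{main}
Let $Q$ be a finite acyclic quiver.
\begin{itemize}
\item[(a)] If $Q$ is balanced, then every reduced expression is admissible. Hence, for every $w\in W_Q$, we have $\cT(Q,w)\simeq\Db(\mod\Lambda)$ with $\Lambda$ of global dimension at most two.
\item[(b)] If $Q$ is not balanced, then there are distinct vertices $v_1,\dots,v_r$ such that $\cT(Q,(s_{v_1}\cdots s_{v_r})^2)$ has no tilting object.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Full subquivers of $Q$ are balanced, so we may keep our assumption that every vertex occurs in $\bw$. Let $p$ be a linked path with a repeated vertex. Write $p=p'\gamma p''$, where $\gamma$ is a closed path of length $r>0$ with no repeated vertex other than its endpoint. Either $\gamma=\beta\beta^*$ for an arrow $\beta$, or $\gamma$ goes around a cycle of the underlying graph, following $r-\deg\gamma$ arrows of $Q$ and opposing $\deg\gamma$ arrows. In both cases $r\le2\deg\gamma+1$. By Lemma \ref{short}(b),
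\[
g_p(x)=g_{p'}(g_\gamma(g_{p''}(x)))\ge g_{p'p''}(x).
\]
Repeating this step, we reach one of the finitely many paths without repeated vertices. Thus $g_p(x)-x$ is bounded below, and $\bw$ is admissible. The last assertion follows from Theorem \ref{existence} and Proposition \ref{known}(e).

(b) Going around an unbalanced cycle in the direction of the majority of its arrows, we obtain a closed path $\gamma=(v_r\to\cdots\to v_1\to v_r)$ with $v_1,\dots,v_r$ distinct and $r\ge2\deg\gamma+2$. The full subquiver on these vertices is connected and not Dynkin. For its Coxeter word $\bc=s_{v_1}\cdots s_{v_r}$, we have
\[
\deg_{\bc}\gamma=r-1>2\deg\gamma.
\]
So the assertion follows from Corollary \ref{powers} with $k=2$.
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to2\to\cdots\to r$ and $1\to r$, where $r\ge3$, and let $w=(s_r\cdots s_2s_1)^k$ with $k\ge2$. By Corollary \ref{powers}, the category $\cT(Q,w)$ has a tilting object if and only if $k\ge r-1$.

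For $r=4$ and $k=2$, the obstruction can be seen directly. The path $\gamma=(1\to2\to3\to4\to1)$ has degree one, and $f_\gamma(x)=x-12$. For $p=\gamma^{2n}$ and $j=4$, we find $(z_{6n},z_{6n+1},z_{6n+2})=(0,4,8)$. By Theorem \ref{formula},
\[
\Hom_{\cT}(\Se^{2n}M^4,M^4[-2n])\simeq\Hom_{\cT}(M^4,M^4(2n)[-6n])\ne0
\]
for all $n\ge0$. This is incompatible with \eqref{slope}.
\end{example}

\section{The relationship with cluster categories}\label{relation}

Let $\Lambda$ be a finite dimensional algebra of global dimension at most two. Its cluster category $\mathsf{C}(\Lambda)$ is the triangulated hull of the orbit category of $\Db(\mod\Lambda)$ under $\kD\Lambda[-2]\otimes^{\mathbf L}_\Lambda-$, see \cite{A,Ke05}. The following applies to every element with an admissible expression, and so to every $w$ if $Q$ is balanced. Its proof is a standard use of dg orbit categories; compare \cite{HI,FKQ}.

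\begin{proposition}\label{cluster}
Let $T\in\cT(Q,w)$ be a tilting object such that $\Lambda=\End_{\cT}(T)$ has global dimension at most two. Then there is a diagram of triangle functors, commutative up to isomorphism,
\[
\xymatrix{
\Db(\mod\Lambda)\ar[r]^{\simeq}\ar[d]&\USub^{\Z}\Pi(w)\ar[d]\\
\mathsf{C}(\Lambda)\ar[r]^{\simeq}&\USub\Pi(w)
}
\]
whose vertical arrows are the canonical functor and the forgetful functor.
\end{proposition}

\begin{proof}
Let $\mathcal{A}$ be the dg category of acyclic complexes of finitely generated graded projective $A$-modules, and let $\mathcal{A}'$ be its ungraded version. Then $H^0\mathcal{A}\simeq\cT$ and $H^0\mathcal{A}'\simeq\USub A$. Forgetting the grading defines a dg functor from the dg orbit category $\mathcal{A}/(-1)$ to $\mathcal{A}'$. It is a quasi-isomorphism on morphism complexes, because
\[
\UHom_A(X,Y[k])=\bigoplus_{n\in\Z}\Hom_{\cT}(X,Y(n)[k]).
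\]
Its image contains the cluster tilting object $M$, which generates $\USub A$ as a triangulated category. So the forgetful functor identifies $\USub A$ with the triangulated hull of $\cT/(-1)$.

The equivalence $\cT\simeq\Db(\mod\Lambda)$ of \cite{Ke94} lifts to the dg enhancements. Under it, $(-1)$ corresponds to $Z\otimes^{\mathbf L}_\Lambda-$ for a complex $Z$ of $\Lambda$-bimodules. By Serre duality, there are isomorphisms of bimodules
\[
H^k(Z)\simeq\Hom_{\cT}(T,T(-1)[k])\simeq\kD\Hom_{\cT}(T,T[2-k]).
\]
The last term is $\kD\Lambda$ for $k=2$ and zero otherwise. Hence $Z\simeq\kD\Lambda[-2]$ in the derived category of bimodules. The functoriality of triangulated hulls \cite[Section 9]{Ke05} now gives the diagram.
\end{proof}

\begin{thebibliography}{BIRS}

\bibitem[A]{A} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

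\bibitem[AO]{AO} C. Amiot, S. Oppermann, \emph{Algebras of acyclic cluster type: tree type and type $\widetilde{A}$}, arXiv:1009.4065.

\bibitem[ART]{ART} C. Amiot, I. Reiten, G. Todorov, \emph{The ubiquity of generalized cluster categories}, arXiv:0911.4819.

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem[BIY]{BIY} R.-O. Buchweitz, O. Iyama, K. Yamaura, \emph{Tilting theory for Gorenstein rings in dimension one}, arXiv:1803.05269.

\bibitem[FKQ]{FKQ} L. Fan, B. Keller, Y. Qiu, \emph{Dg enhanced orbit categories and applications}, arXiv:2405.00093.

\bibitem[G]{G} W. H. Gustafson, \emph{Global dimension in serial rings}, J. Algebra 97 (1985), 14--16.

\bibitem[HI]{HI} N. Hanihara, O. Iyama, \emph{Enhanced Auslander-Reiten duality and Morita theorem for singularity categories}, arXiv:2209.14090.

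\bibitem[Ke94]{Ke94} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem[Ke05]{Ke05} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.

\bibitem[K14]{K1} Y. Kimura, \emph{Tilting theory of preprojective algebras and $c$-sortable elements}, arXiv:1405.4087.

\bibitem[K16]{K} Y. Kimura, \emph{Tilting and cluster tilting for preprojective algebras and Coxeter groups}, arXiv:1607.00637.

\bibitem[KMY]{KMY} Y. Kimura, H. Minamoto, K. Yamaura, \emph{Tilting theory for finite dimensional $1$-Iwanaga-Gorenstein algebras}, arXiv:2210.06211.

\bibitem[LZ]{LZ} M. Lu, B. Zhu, \emph{Singularity categories of Gorenstein monomial algebras}, arXiv:1708.00311.

\bibitem[S]{S} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009), 1295--1302.

\end{thebibliography}

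\end{document}
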